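\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xn}{\mathcal{L}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lam}{\Lambda}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}

\begin{document}
\title[Stable lattices in diagonal orbit closures]
{An elementary approach to stable lattices\\ in diagonal orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira and Weiss proved that every orbit closure of the diagonal
group in the space of unimodular lattices contains a stable
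lattice. We give a short proof which uses only Mahler's compactness
criterion and linear algebra. A separate argument derives Solan's
refinement, that the orbit itself contains a stable lattice, from
Brouwer's fixed point theorem.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge2$, write $\Xn\df\SL_n(\R)/\SL_n(\Z)$ for the space of
lattices of covolume one in $\R^n$, and write $A$ for the group of
diagonal matrices in $\SL_n(\R)$ with positive diagonal entries. For a
discrete subgroup $\Lam\subset\R^n$ let $r(\Lam)$ be its rank and
$|\Lam|$ its covolume in $\spa\Lam$, with $|\{0\}|\df1$. One says that
$x\in\Xn$ is {\em stable} if $|\Lam|\ge1$ for all subgroups
$\Lam\subset x$. The aim of this note is to give an elementary proof
of the main result of \cite{SW}.

\begin{theorem}[Shapira--Weiss]\label{thm: main}
For every $x\in\Xn$ there is a stable lattice in $\overline{Ax}$.
\end{theorem}

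The original proof is modeled on McMullen's work \cite{Mc} on
well-rounded lattices and Minkowski's conjecture. It reduces to
bounded orbits by a theorem of Birch and Swinnerton-Dyer \cite{BSD},
constructs an open cover of $A$, controls the inradius of this cover
and the shape of its members, and then applies McMullen's theorem on
covers of Euclidean space. Solan \cite{So} later proved a new covering
theorem, using a \v{C}ech--de Rham complex of boundedly supported
forms. From it he obtained the following refinement, along with its
analogue for well-rounded lattices.

\begin{theorem}[Solan]\label{thm: orbit}
For every $x\in\Xn$ there is a stable lattice in $Ax$.
\end{theorem}

These are the two earlier proofs of Theorem \ref{thm: main} known to
us, and both rest on a topological lower bound for the order of a
cover. Our proof, which occupies \S\ref{sec: closure}, needs no
covering or fixed point theorem, and makes no distinction between
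bounded and unbounded orbits. We maximize a suitable function on
$\overline{Ax}$ and perturb a maximizer. The only result we quote is
Mahler's criterion \cite{Ma}: for each $c>0$, the lattices in $\Xn$
all of whose nonzero vectors have length at least $c$ form a compact
set.

In \S\ref{sec: orbit}, which is not needed for Theorem
\ref{thm: main}, we show that the same lemmas, together with Brouwer's
fixed point theorem, also yield a short proof of Theorem
\ref{thm: orbit}.

\subsection{Acknowledgements}
Several ingredients are borrowed, although we prove all of
them. Inequality \eqref{eq: submodular}, and its use to show that
extremal subgroups are nested, come from the work of Stuhler \cite{St}
and Grayson \cite{Gr} on the Harder--Narasimhan filtration; Lemma
\ref{lem: flag} is a variant of their argument. Versions of Lemma
\ref{lem: pivots} appear in \cite[\S7 of the arXiv version]{SW} and
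\cite[\S2]{So}. Perturbing an extremal lattice subject to linear
conditions on its minimal vectors is the classical method of
Korkine--Zolotarev and Voronoi \cite{Vo}. In \S\ref{sec: orbit} we
follow Solan in covering $A$ by sets indexed by subgroups, so that
intersections correspond to flags. The passage from a cover to a map,
through a partition of unity, is standard in dimension theory.

\section{Orbit closures and minimal subgroups}\label{sec: closure}
A subgroup $\Lam$ of $x\in\Xn$ is {\em primitive} if
$\Lam=x\cap\spa\Lam$. Let $\cP(x)$ be the set of primitive subgroups
other than $\{0\}$ and $x$. A {\em flag} is a nonempty subset of
$\cP(x)$ which is totally ordered by inclusion. By primitivity, the
members of a flag have distinct ranks.

If $v_1,\dots,v_k$ is a basis of $\Lam$, then $|\Lam|$ is the
Euclidean norm of
$$v_1\wedge\dots\wedge v_k=\sum_J w_J(\Lam)\,e_J,$$
where $J$ runs over the $k$-element subsets of $\{1,\dots,n\}$ and
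$\{e_J\}$ is the standard basis of $\bigwedge^k\R^n$. For
$\Lam\in\cP(x)$, this vector determines $\Lam$ and lies in the
discrete group $\bigwedge^kx$. Hence
\begin{equation}\label{eq: finite}
\{\Lam\in\cP(x):|\Lam|\le C\}\text{ is finite for every }C>0.
\end{equation}
We may therefore define
$$
q(\Lam)\df r(\Lam)\bigl(n-r(\Lam)\bigr),\qquad
\beta(x)\df\min_{\Lam\in\cP(x)}|\Lam|^{1/q(\Lam)}>0.
$$
The finitely many $\Lam\in\cP(x)$ attaining the minimum will be called
the {\em minimal subgroups} of $x$. Every subgroup of $x$ has finite
index in a primitive one, and $|\{0\}|=|x|=1$, so
\begin{equation}\label{eq: lower}
|\Lam|\ge\beta(x)^{q(\Lam)}\quad\text{for every subgroup }\Lam\subset x.
\end{equation}
In particular $x$ is stable if and only if $\beta(x)\ge1$.

The plan of the proof is as follows. Because $q$ is a strictly concave
function of the rank, the minimal subgroups of an unstable lattice form
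a flag. A flag has at most $n-1=\dim A$ members, and this leaves room
for a small element of $A$ to increase one of their covolumes without
decreasing any. Such a perturbation either raises $\beta$ or lowers the
number of minimal subgroups, and we will pick a lattice in
$\overline{Ax}$ for which neither is possible.

We parametrize $A$ by
$$\fa\df\{t\in\R^n:t_1+\dots+t_n=0\},\qquad
a_t\df\operatorname{diag}(e^{t_1},\dots,e^{t_n}),$$
and write $t_J\df\sum_{j\in J}t_j$. Then
\begin{equation}\label{eq: action}
|a_t\Lam|^2=\sum_J w_J(\Lam)^2e^{2t_J},
\end{equation}
and since $|t_J|\le n\|t\|$,
\begin{equation}\label{eq: distortion}
e^{-n\|t\|}|\Lam|\le|a_t\Lam|\le e^{n\|t\|}|\Lam|.
\end{equation}

\subsection{The flag of minimal subgroups}

\begin{lemma}\label{lem: flag}
Let $x\in\Xn$ and suppose $b\df\beta(x)<1$. Then the subgroups
$\Lam\in\cP(x)$ satisfying $|\Lam|<b^{q(\Lam)-1}$ form a flag. In
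particular, the minimal subgroups of $x$ form a flag.
\end{lemma}

\begin{proof}
Minimal subgroups satisfy the inequality because $b<1$. Let
$\Lam,\Lam'\in\cP(x)$ be any two subgroups satisfying it, and let
$k,l,m$ be the ranks of $\Lam,\Lam',\Lam\cap\Lam'$. We first show that
\begin{equation}\label{eq: submodular}
|\Lam\cap\Lam'|\cdot|\Lam+\Lam'|\le|\Lam|\cdot|\Lam'|.
\end{equation}
As $\Lam\cap\Lam'$ is primitive, an ordered basis $B_0$ of it extends
to bases $(B_0,B)$ of $\Lam$ and $(B_0,B')$ of $\Lam'$. Then
$(B_0,B,B')$ is a basis of $\Lam+\Lam'$, which has rank $k+l-m$. A
covolume is the product of the distances from each basis vector to the
span of its predecessors. Inserting $B$ before $B'$ does not increase
these distances for the vectors of $B'$. Thus
$|\Lam+\Lam'|/|\Lam|\le|\Lam'|/|\Lam\cap\Lam'|$, which is
\eqref{eq: submodular}.

By \eqref{eq: lower} and \eqref{eq: submodular},
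$$b^{q(\Lam\cap\Lam')+q(\Lam+\Lam')}\le|\Lam|\cdot|\Lam'|
<b^{q(\Lam)+q(\Lam')-2}.$$
Since $b<1$, comparing exponents gives
$$2>q(\Lam)+q(\Lam')-q(\Lam\cap\Lam')-q(\Lam+\Lam')=2(k-m)(l-m).$$
So $m=k$ or $m=l$. Hence one of $\spa\Lam,\spa\Lam'$ contains the
other, and by primitivity the same holds for $\Lam,\Lam'$.
\end{proof}

\subsection{Reduction to a statement about flags}
The perturbation we need is supplied by the following, which is proved
in \S\ref{subsec: perturb}.

\begin{proposition}\label{prop: perturb}
For any flag $\Lam_1\subsetneq\dots\subsetneq\Lam_d$ there are
arbitrarily small $t\in\fa$ such that $|a_t\Lam_i|\ge|\Lam_i|$ for all
$i$, with strict inequality for at least one $i$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: main} assuming Proposition
\ref{prop: perturb}]
The function $\beta$ is upper semicontinuous on $\Xn$, since
$\beta(g\Z^n)$ is the infimum of the continuous functions
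$g\mapsto|g\Lam|^{1/q(\Lam)}$, $\Lam\in\cP(\Z^n)$. So the nonempty set
$$\{y\in\overline{Ax}:\beta(y)\ge\beta(x)\}$$
is closed. By \eqref{eq: lower}, nonzero vectors of its members have
length at least $\beta(x)^{n-1}$, so it is compact by Mahler's
criterion. Therefore $\beta$ attains a maximum $b$ on
$\overline{Ax}$. Among the lattices $y\in\overline{Ax}$ with
$\beta(y)=b$, choose one for which the number $d$ of minimal subgroups
is least. We claim that $y$ is stable.

If not, then $b<1$, and by Lemma \ref{lem: flag} the minimal subgroups
of $y$ form a flag. By \eqref{eq: finite} there is $b'>b$ such that
$|\Lam|^{1/q(\Lam)}\ge b'$ for all other $\Lam\in\cP(y)$. Apply
Proposition \ref{prop: perturb} to the flag, taking $t$ so small that
$e^{-n\|t\|}b'>b$. Then
$$|a_t\Lam|^{1/q(\Lam)}\ge b\quad\text{for all }\Lam\in\cP(y).$$
The inequality is strict for every non-minimal $\Lam$, by
\eqref{eq: distortion}, and also for at least one minimal $\Lam$. Now
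$\cP(a_ty)=\{a_t\Lam:\Lam\in\cP(y)\}$ and $a_ty\in\overline{Ax}$. So
$\beta(a_ty)=b$ by the maximality of $b$, and $a_ty$ has at most $d-1$
minimal subgroups. This contradicts the choice of $y$.
\end{proof}

\subsection{Perturbing a flag}\label{subsec: perturb}
For $\Lam\in\cP(x)$, let $J(\Lam)$ be the set of indices which occur as
the position of the first nonzero coordinate of a nonzero vector in
$\spa\Lam$.

\begin{lemma}\label{lem: pivots}
The set $J(\Lam)$ has $r(\Lam)$ elements, and
$w_{J(\Lam)}(\Lam)\ne0$. For any flag
$\Lam_1\subsetneq\dots\subsetneq\Lam_d$, the $d$ linear forms
$t\mapsto t_{J(\Lam_i)}$ on $\fa$ are linearly independent.
\end{lemma}

\begin{proof}
Write a basis of $\spa\Lam$ as the rows of a matrix in reduced row
echelon form. Its set of pivot columns is $J(\Lam)$, and the minor on
these columns is $1$. This gives the first assertion. For a flag, it
follows from this and the definition of $J(\Lam)$ that
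$$\varnothing\ne J(\Lam_1)\subsetneq\dots\subsetneq J(\Lam_d)
\subsetneq\{1,\dots,n\}.$$
So the forms $t_{J(\Lam_1)},\dots,t_{J(\Lam_d)},\,t_1+\dots+t_n$ are
linearly independent on $\R^n$, and the first $d$ remain independent on
the kernel $\fa$ of the last.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: perturb}]
Let $W$ be a linear complement in $\fa$ to the common kernel of the
forms $t_{J(\Lam_i)}$. By Lemma \ref{lem: pivots}, $\dim W=d$. Set
$$p_{i,J}\df\frac{w_J(\Lam_i)^2}{|\Lam_i|^2},\qquad
\ell_i(t)\df\sum_Jp_{i,J}\,t_J,$$
so that $\sum_Jp_{i,J}=1$. The $d-1$ linear forms
$\ell_1,\dots,\ell_{d-1}$ vanish at some nonzero $t\in W$. Multiplying
$t$ by a nonzero scalar, we can make it as small as we like and arrange
that $\ell_d(t)\ge0$. By \eqref{eq: action} and the inequality
$e^s\ge1+s$, for every $i$ we have
\begin{equation}\label{eq: convex}
\frac{|a_t\Lam_i|^2}{|\Lam_i|^2}=\sum_Jp_{i,J}\,e^{2t_J}
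\ge1+2\ell_i(t)\ge1.
\end{equation}
Since $t$ is a nonzero element of $W$, there is $i$ with
$t_{J(\Lam_i)}\ne0$. For this $i$ the first inequality in
\eqref{eq: convex} is strict, because $p_{i,J(\Lam_i)}>0$ and
$e^s>1+s$ for $s\ne0$.
\end{proof}

The proof of Theorem \ref{thm: main} is now complete.

\section{Stable lattices in the orbit itself}\label{sec: orbit}
We cannot assume that $\beta$ attains a maximum on $Ax$. To prove
Theorem \ref{thm: orbit} we use instead Brouwer's theorem, that a
continuous map from a closed Euclidean ball to itself has a fixed
point. We begin by bounding the functions $t\mapsto\log|a_t\Lam|$ from
below by affine functions in general position.

\begin{lemma}\label{lem: affine}
For any $x\in\Xn$ there is a bounded family of vectors $u_\Lam\in\fa$,
$\Lam\in\cP(x)$, such that:
\begin{enumerate}
\item[(i)] $\log|a_t\Lam|\ge\langle u_\Lam,t\rangle+\log|\Lam|-n$ for
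all $\Lam\in\cP(x)$ and $t\in\fa$.
\item[(ii)] For any flag $\Lam_1\subsetneq\dots\subsetneq\Lam_d$, the
vectors $u_{\Lam_1},\dots,u_{\Lam_d}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\Lam$, let $J=J(\Lam)$ and choose $K=K(\Lam)$ maximizing
$|w_K(\Lam)|$, so that $|w_K(\Lam)|\ge2^{-n/2}|\Lam|$. By
\eqref{eq: action}, for all $s\in[0,1]$ and $t\in\fa$,
$$|a_t\Lam|\ge|w_K(\Lam)|^{1-s}\,|w_J(\Lam)|^s\,e^{(1-s)t_K+st_J}.$$
Since $w_J(\Lam)\ne0$, the factor in front of the exponential is at
least $e^{-n}|\Lam|$ for all small enough $s\in(0,1)$. As $\cP(x)$ is
countable, we can choose such values $s=s_\Lam$ one at a time, so that
they are algebraically independent over $\Q$. Define $u_\Lam\in\fa$ by
$$\langle u_\Lam,t\rangle=(1-s_\Lam)\,t_{K(\Lam)}+s_\Lam\,t_{J(\Lam)}
\qquad(t\in\fa).$$
These vectors are bounded and satisfy (i). For a flag, the Gram
determinant of $u_{\Lam_1},\dots,u_{\Lam_d}$ is the value at
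$(s_{\Lam_1},\dots,s_{\Lam_d})$ of a polynomial with rational
coefficients. This polynomial is nonzero at $(1,\dots,1)$ by Lemma
\ref{lem: pivots}, so (ii) follows from algebraic independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: orbit}]
Suppose that $\beta(a_tx)<1$ for all $t\in\fa$. For $\Lam\in\cP(x)$ let
$$\varphi_\Lam(t)\df
\max\bigl\{0,\ \beta(a_tx)^{q(\Lam)-1}-|a_t\Lam|\bigr\}.$$
By \eqref{eq: distortion} the function $t\mapsto\log\beta(a_tx)$ is
Lipschitz, so $\varphi_\Lam$ is continuous. For each $t$, the subgroups
with $\varphi_\Lam(t)>0$ form a flag by Lemma \ref{lem: flag}, and they
satisfy $|a_t\Lam|<1$. In view of \eqref{eq: finite} and
\eqref{eq: distortion}, all but finitely many $\varphi_\Lam$ therefore
vanish on any given bounded set. Thus
$$\lambda_\Lam(t)\df
\frac{\varphi_\Lam(t)}{\sum_{\Lam'}\varphi_{\Lam'}(t)},\qquad
F(t)\df\sum_\Lam\lambda_\Lam(t)\,u_\Lam$$
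are well defined and continuous, and $F$ has no zeros by (ii).

For each positive integer $R$, apply Brouwer's theorem to the map
$RF/\|F\|$ on the ball $\{t\in\fa:\|t\|\le R\}$. We obtain a fixed point
$z_R$, and it satisfies $\langle F(z_R),z_R\rangle=R\|F(z_R)\|$. Let
$c\df\min_{\Lam\in\cP(x)}|\Lam|$ and $C\df n-\log c$. Averaging (i) at
$t=z_R$ with the weights $\lambda_\Lam(z_R)$, and recalling that
$|a_t\Lam|<1$ whenever $\lambda_\Lam(t)>0$, we get
$$R\,\|F(z_R)\|+\sum_\Lam\lambda_\Lam(z_R)\log\frac{|\Lam|}{c}\le C.$$
All terms on the left are nonnegative. Hence $F(z_R)\to0$ as
$R\to\infty$. Moreover, for every $N>0$, each probability vector
$(\lambda_\Lam(z_R))_\Lam$ has mass at most $C/N$ outside the finite
set $\{\Lam:|\Lam|\le ce^N\}$. By a diagonal argument, a subsequence of
these vectors converges in $\ell^1(\cP(x))$ to a probability vector
$(\mu_\Lam)_\Lam$.

If $\mu_\Lam,\mu_{\Lam'}>0$ then
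$\lambda_\Lam(z_R),\lambda_{\Lam'}(z_R)>0$ for some $R$, so $\Lam$ and
$\Lam'$ are nested. Thus the support of $\mu$ is a flag. Since the
$u_\Lam$ are bounded, $\sum_\Lam\mu_\Lam u_\Lam=\lim F(z_R)=0$, which
contradicts (ii).
\end{proof}

\end{document}
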